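# BUILDINGS OF KAC-MOODY TYPE, $p$-ADIC RESIDUES AND THEIR HYPERPLANES

Claude

*Autonomous unpublished manuscript*

ABSTRACT.— *We study the local fields of the affine residues in an arbitrary thick building of type $E_{10}$, or of another over-extended simply laced type. No group action and no twinning is assumed. The absolutely unramified $p$-adic residues are confined to the complement of a geometric hyperplane. Consequently the Witt vector affine flag varieties have no analogue in these types. We also show that $p$-adic buildings of small ramification have no projective embedding, and we deduce a gap in the ramification of neighbouring residues.*

**Keywords:** buildings, Kac-Moody groups, Witt vectors, geometric hyperplanes, projective embeddings

## Introduction

J. Tits classified the irreducible affine buildings of rank at least 4 [T2, W]. In the locally finite case they come from local fields, and those of characteristic $0$ stand on the same footing as those of characteristic $p$. The parallel extends to algebraic geometry: X. Zhu [Z] and B. Bhatt and P. Scholze [BS] constructed affine flag varieties over the Witt vectors.

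Kac-Moody theory generalizes only the equal characteristic half of this picture. B. Rémy and M. Ronan made this precise in [RR]. Their topological Kac-Moody groups have refined Tits systems, as groups over ${\bf F}_q(\!(t)\!)$ do and groups over ${\bf Q}_p$ do not. They also mixed several characteristics in right-angled buildings, where there is much freedom.

That freedom, like the freedom in [RT], is lost when all residues of rank 3 are spherical. A. Devillers, B. Mühlherr and H. Van Maldeghem [DMV] asked whether the irreducible 3-spherical buildings which are neither spherical nor affine all come from groups of Kac-Moody type. Under local conditions, they proved this for buildings with a codistance. We consider the arithmetic side of the problem, without a codistance.

QUESTION.— *Is there a building of indefinite type which is to a Kac-Moody building what the building of $G({\bf Q}_p)$ is to that of $G({\bf F}_p(\!(t)\!))$?*

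Let $X$ be a simply laced Dynkin diagram of rank at least 2. The *over-extended* diagram $X^{++}$ is obtained by attaching a node $\gamma$ to the extra node of the affine diagram $\widetilde X$. Thus $E_8^{++}=E_{10}$. In a building of type $X^{++}$, we call the residues of type $\widetilde X$ *affine residues*. Those meeting a given $\gamma$-panel form a *pencil*.

When $X$ is of type $D$ or $E$, each affine residue is the Bruhat-Tits building of a complete field $K$. If the residue characteristic is $p$, we set $e=v_K(p)$. We call the residue *unramified* if $e=1$ and *ramified* if $e\ge2$. The ramified case includes characteristic $p$, where $e=\infty$. Our main result is proved in 2.C.

THEOREM.— *Let $\Delta$ be a thick building of type $X^{++}$, and let $k$ be a perfect field of characteristic $p$.*

*(i) No pencil consists entirely of Bruhat-Tits buildings of the split group over $W(k)[1/p]$.*

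*(ii) Suppose that $X$ is of type $D$ or $E$ and that the projective planes of $\Delta$ are defined over $k$. Then in each pencil either exactly one residue is ramified, or all of them are.*

In its most natural form, the question therefore has a negative answer. There is no building of type $E_{10}$ whose affine residues are all defined over ${\bf Q}_p$. The same holds for $E_n$ with $n\geq10$, and for every diagram containing an over-extended one. In particular, there is no flag variety of such a type whose $k$-points form a building with the Witt vector flag varieties of $W(k)$ as affine residues.

Statement (ii) says that the ramified residues form a geometric hyperplane, or exhaust the affine residues. Over the prime field we show that this hyperplane is the zero set of a canonical linear form. This becomes useful in combination with the next result (3.C).

THEOREM.— *Let $K$ be a $p$-adic field with residue field ${\bf F}_p$ and $e\le p-3$. The geometry of special vertices of a fixed type in the building of a split simply laced group of rank at least 2 over $K$ has no nonzero linear form. In particular, it has no projective embedding.*

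In equal characteristic the same geometry is embedded by the basic representation of the loop group. Combining the two theorems gives a second restriction (4.C).

THEOREM.— *In a building of type $E_{10}$ over ${\bf F}_p$, a residue over ${\bf Q}_p$ never shares a pencil with a residue whose ramification index satisfies $2\le e\le p-3$.*

Finally, we turn to groups (Sect. 5).

PROPOSITION.— *Let $X$ be of type $D$ or $E$. Suppose that a group has a $BN$-pair of type $X^{++}$, with panels of $q+1$ chambers. Then the field of the affine residues has characteristic $p$, or else its ramification index is at least $2$ and divisible by $q-1$.*

These results fall short of a classification. They do not exclude $BN$-pairs over the ramified fields allowed by the proposition, and they do not say which hyperplanes occur.

Several ingredients are classical. The relation between balls in affine buildings and planes over $O/\pi^2$ is due to G. Hanssens and H. Van Maldeghem [HV]; see also [ST]. The linear structures of Sect. 3 are sheaves in the sense of M. Ronan and S. Smith [RS]. For embeddings and hyperplanes, see [Ro1] and [B].

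Section 1 fixes notation. In Sect. 2 we detect ramification by a configuration around one vertex, and we move this configuration along a pencil by perspectivities. Section 3 concerns linear forms and is independent of Sect. 2. The two are combined in Sect. 4, and Sect. 5 deals with $BN$-pairs.

All buildings are thick and are viewed as chamber systems. All isomorphisms preserve types.

## 1. Affine residues

**1.A** *Diagrams.* — Let $X$ be $A_n$ with $n\ge2$, $D_n$ with $n\geq 4$, $E_6$, $E_7$ or $E_8$. Write $I$ for its set of nodes, $\alpha_j$ for its simple roots and $\theta$ for its highest root. The affine diagram has nodes $J=I\cup\{0\}$, and $X^{++}$ has nodes $S=J\cup\{\gamma\}$.

Let $N\subset I$ be the set of neighbours of $0$. Then $(\theta,\alpha_j)=1$ for $j\in N$, and $(\theta,\alpha_j)=0$ for $j\in I\setminus N$. The triple $\{\gamma,0,j\}$ is of type $A_3$ in the first case and of type $A_2\times A_1$ in the second.

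**1.B** *Bruhat-Tits buildings.* — Let $K$ be a complete discretely valued field. Let $O$ be its valuation ring, $\pi$ a uniformizer, and $k$ its residue field, assumed perfect of characteristic $p$. Let $G$ be the split simply connected group of type $X$, and let $\mathcal B(X,K)$ be its building over $K$. If $e=1$, then $K\simeq W(k)[1/p]$.

We use two theorems of Tits.

(F1) If $X$ is of type $D$ or $E$, every building of type $\widetilde X$ whose planes are defined over $k$ is isomorphic to some $\mathcal B(X,K)$ with residue field $k$ [T2, W].

(F2) Every automorphism of the spherical building of $G(k)$ comes from $G^{\rm ad}(k)\rtimes{\rm Aut}(k)$ [T1, §5]. Applying this to the building at infinity, every automorphism of $\mathcal B(X,K)$ comes from $G^{\rm ad}(K)\rtimes{\rm Aut}(K)$, where the field automorphisms preserve the valuation.

**1.C** *Points, lines and planes.* — Let $R$ be a building of type $\widetilde X$.

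- A *point* is a residue of type $I$.
- A *line* is the set of points met by a $0$-panel.
- A *plane* is the set of points met by a residue of type $\{0,j\}$ with $j\in N$.

Each plane, with the lines it contains, is a projective plane. The lines through a point $v$ correspond bijectively to the residues of type $I\setminus N$ contained in $v$ [T1, §12].

In $\mathcal B(A_2,K)$, the points are the lattices $L\subset K^3$ with $\bigwedge^3L=O$. A line consists of the points lying between two lattices $L^-\subset L^+$ with $L^+/L^-\simeq k^2$. A plane consists either of the points of colength 1 in a given lattice, or of the points in which a given lattice has colength 1.

LEMMA.— *For each point $v$ of $\mathcal B(X,K)$ there is an injection from the points of $\mathcal B(A_2,K)$ to those of $\mathcal B(X,K)$ whose image contains $v$, and which maps lines onto lines and planes onto planes.*

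*Proof.* We may assume that $v$ is the point fixed by $G(O)$. Choose $j\in N$, and put $\beta=\alpha_j$ and $\beta'=\theta-\beta$. These roots define a subgroup $H\simeq{\rm SL}_3(K)$ with $H\cap G(O)={\rm SL}_3(O)$. The orbit $Hv$ is thus a copy of the point set of $\mathcal B(A_2,K)$.

In both buildings, the standard line is the orbit of $v$ under the group generated by $x_{-\theta}(\pi O)$ and $x_\theta(\pi^{-1}O)$. The two standard planes of $\mathcal B(A_2,K)$ are the orbits obtained by adding the generators $x_{\pm\beta}(O)$, respectively $x_{\pm\beta'}(O)$. The first is a plane of $\mathcal B(X,K)$.

For the second, let $\beta''$ be a root of least height in the orbit of $\beta'$ under $W_{I\setminus N}$, a group which fixes $\theta$. Then $(\beta'',\alpha_i)\le0$ for $i\notin N$. Since $(\beta'',\theta)=1$, exactly one simple root $\alpha_{j'}$ with $j'\in N$ occurs in $\beta''$, with coefficient $1$. Hence $2=(\beta'',\beta'')\le(\beta'',\alpha_{j'})$, and so $\beta''=\alpha_{j'}$. The second orbit is therefore a translate of a standard plane.

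All other lines and planes of $\mathcal B(A_2,K)$ are $H$-translates of the standard ones. $\square$

## 2. Splittings and pencils

**2.A** *A geometric test for ramification.* — Let $v$ be a point of a building $R$ of type $\widetilde X$.

DEFINITION.— *A* splitting *of $R$ at $v$ is a choice of one point other than $v$ on each line through $v$, such that in each plane through $v$ the chosen points are collinear.*

PROPOSITION.— *The building $\mathcal B(X,K)$ has a splitting at some point, or equivalently at every point, if and only if $e\ge2$.*

*Proof.* The group $G(K)$ is transitive on points, so we work at the point $v$ fixed by $G(O)$. Put $A=O/\pi^2O$.

Suppose that $e\ge2$. Then $A$ has characteristic $p$, and the Teichmüller section makes $k$ a subfield of $A$. The group $G(A)$ acts on the points collinear with $v$, and hence so does its subgroup $G(k)$.

Let $w$ be the reflection of $v$ in the wall of type $0$ of the standard chamber. The group $G(k)$ is transitive on the lines through $v$. The stabilizer of the line $vw$ is generated by the torus and the root groups $x_\alpha(k)$ with $(\alpha,\theta)\ge0$, and all of these fix $w$. So the orbit $G(k)w$ has exactly one point on each line through $v$.

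In the standard plane of type $\{0,j\}$, these points form the orbit of $w$ under the Levi subgroup $\langle x_{\pm\alpha_j}(k)\rangle$. That orbit is a line. Every plane through $v$ is a $G(k)$-translate of a standard one, so we have a splitting.

Conversely, suppose that there is a splitting. By 1.C we may assume that $X=A_2$ and $v=L=O^3$.

A line through $L$ corresponds to a flag $\bar u\subset\bar H$ in $k^3$. Let $H\subset L$ be the preimage of $\bar H$. The points of this line other than $L$ are the lattices $H+O\pi^{-1}u$, where $u$ lifts a generator of $\bar u$.

First fix $\bar u$ and vary $\bar H$. The chosen lattices are collinear in the plane of sublattices of $L+O\pi^{-1}u$, so they contain a common vector outside $L$. We may therefore take $u=u(\bar u)$ to be independent of $\bar H$.

Next fix $\bar H$ and vary $\bar u$. Collinearity now says that all the vectors $u(\bar u)$ lie in a lattice $H'$ of colength 1 in $H$, with $\pi L\not\subset H'$. Thus $L/H'\simeq A$.

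We have lifted each point of ${\bf P}^2(k)$ to a free rank 1 summand of $A^3$, in such a way that the lifts of the points of any line lie in a free rank 2 summand. That summand is spanned by any two of these lifts.

Choose coordinates so that $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$ lift to the points with the same names. Then $(t,0,1)$ lifts to $(s(t),0,1)$ for some map $s:k\to A$, with $s(0)=0$. Intersecting lines gives:

- $(t,1,1)$ lifts to $(s(t),1,1)$, and in particular $s(1)=1$;
- $(t,1,0)$ lifts to $(s(t),1,0)$.

Since $(t+t',1,1)$ is collinear with $(t,1,0)$ and $(t',0,1)$, the map $s$ is additive. Hence $p=p\,s(1)=0$ in $A$, that is, $e\geq2$. $\square$

**2.B** *Moving along a pencil.* — Let $\Delta$ be a building of type $X^{++}$. A residue of type $I\cup\{\gamma\}$ is a product $\Sigma\times P$, where $\Sigma$ has type $I$ and $P$ has type $\gamma$. For $a\in P$, let $R_a$ be the affine residue containing $\Sigma\times\{a\}$. The $R_a$ form a pencil. We call $R_a$ *split* if it has a splitting at its point $\Sigma\times\{a\}$.

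For $x\in\Sigma$, let $\Pi_x$ be the residue of type $\{\gamma,0\}$ containing $\{x\}\times P$. We view it as a projective plane in which $P$ is the set of points of a line $\ell$. The $0$-panel of the chamber $(x,a)$ is then the set of lines of $\Pi_x$ through $a$.

If $x$ and $x'$ are $j$-adjacent with $j\in I\setminus N$, then $\Pi_x$ and $\Pi_{x'}$ are identified by $j$-adjacency. We call this identification *parallelism*. If $Q\subset\Sigma$ is a $j$-panel with $j\in N$, then the $\Pi_x$ with $x\in Q$ are the planes through $\ell$ in a projective 3-space.

In these terms, a splitting of $R_a$ is a family of lines $z_x\subset\Pi_x$, with $z_x\cap\ell=a$, satisfying the following two conditions.

(S1) The lines $z_x$ correspond to one another under parallelism.

(S2) For each $j$-panel $Q$ with $j\in N$, the lines $z_x$ with $x\in Q$ are coplanar.

LEMMA.— *Let $a\ne b$ be elements of $P$.*

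*(i) If $R_a$ and $R_b$ are split, then every residue of the pencil is split.*

*(ii) If $R_a$ and $R_b$ are isomorphic to $\mathcal B(X,W(k)[1/p])$, then there is an isomorphism $\varphi:R_a\to R_b$ with $\varphi(x,a)=(x,b)$ for all $x\in\Sigma$.*

*(iii) For $\varphi$ as in (ii), there are $d\in P\setminus\{a,b\}$ and a splitting $(z_x)$ of $R_d$ with the following property. In each $\Pi_x$, the map $\varphi$ is the perspectivity with axis $z_x$ from the lines through $a$ to the lines through $b$.*

*Proof.* (i). The lines of the two splittings meet in a point $o_x\in\Pi_x\setminus\ell$. For $d\in P$, let $z_x$ be the line joining $d$ to $o_x$. Condition (S1) is clear. In a 3-space as in (S2), the two splittings span two planes, which meet in a line skew to $\ell$. This line contains all the $o_x$ with $x\in Q$, and (S2) follows.

(ii). Choose any isomorphism $R_a\to R_b$. By transitivity on points, we may assume that it maps $\Sigma\times\{a\}$ to $\Sigma\times\{b\}$. It then induces an automorphism of $\Sigma$, which comes from $G^{\rm ad}(k)\rtimes{\rm Aut}(k)$ by (F2). This automorphism lifts to $G^{\rm ad}(W(k))\rtimes{\rm Aut}(W(k))$, and we correct the isomorphism by the lift.

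(iii). Let $Q$ be a $j$-panel with $j\in N$, and write the corresponding 3-space as ${\bf P}(V)$. We regard $a$, $b$ and $\ell$ as subspaces of $V$.

The map $\varphi$ induces a collineation ${\bf P}(V/a)\to{\bf P}(V/b)$ which fixes $\ell$ and every plane through $\ell$. It comes from a semilinear bijection $f:V/a\to V/b$. The map induced by $f$ on the 2-dimensional space $V/\ell$ fixes every 1-dimensional subspace. So $f$ is linear, and we may scale it to induce the identity on $V/\ell$. Then
$$w\longmapsto f(w\bmod a)-(w\bmod b)$$
is a linear map $V\to\ell/b$ which is nonzero on $a$ and on $b$.

Its kernel is a plane $Z$ of ${\bf P}(V)$ containing neither $a$ nor $b$. For $w\in Z\setminus\ell$, the collineation takes the line $a+kw$ to the line $b+kw$. Thus in $\Pi_x$, for $x\in Q$, the map $\varphi$ is the perspectivity with axis $z_x=Z\cap\Pi_x$.

The axis of a perspectivity is determined by the perspectivity. So $z_x$ depends only on $x$, and not on the choice of $j$ when $N$ has two elements. Put $d(x)=z_x\cap\ell$. This is constant on $Q$, where it equals $Z\cap\ell$.

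Since $\varphi$ preserves $i$-adjacency for $i\in I\setminus N$, it commutes with parallelism. Hence the $z_x$ satisfy (S1), and $d(x)$ is constant on $i$-panels too. As $\Sigma$ is connected, $d(x)$ is a constant $d$. Condition (S2) holds by construction. $\square$

**2.C** *The hyperplane.* — We can now prove the main theorem.

THEOREM.— *Let $\Delta$ be a building of type $X^{++}$.*

*(i) Every pencil contains a residue which is not isomorphic to $\mathcal B(X,W(k)[1/p])$.*

*(ii) If $X$ is of type $D$ or $E$ and the planes of $\Delta$ are defined over $k$, then a pencil contains exactly one ramified residue or consists of ramified residues.*

*Proof.* (i). If two residues of the pencil are isomorphic to $\mathcal B(X,W(k)[1/p])$, then a third is split by 2.B (ii) and (iii). By 2.A, that third residue is not isomorphic to them.

(ii). By (F1) and 2.A, a residue is split if and only if it is ramified. If a pencil contains two ramified residues, it consists of ramified residues by 2.B (i). Otherwise it contains at least two unramified residues, by thickness. It then contains a ramified one by 2.B (iii). $\square$

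COROLLARY.— *If ${\rm Aut}(\Delta)$ is transitive on the affine residues, then none of them is isomorphic to $\mathcal B(X,W(k)[1/p])$.* $\square$

REMARK.— A building whose diagram contains $X^{++}$ has residues of type $X^{++}$, so the theorem applies to it as well.

## 3. Linear forms on $p$-adic buildings

In this section $k={\bf F}_p$, and all vector spaces are over ${\bf F}_p$.

**3.A** *Linear structures.* — A *linear structure* on $\mathcal B(X,K)$ assigns a vector space $E_\tau$ of dimension 1, 2 or 3 to each point, line or plane $\tau$. It also assigns compatible injections to the inclusions between them. We require that $v\mapsto E_v$ identify each line or plane $\tau$ with the projective space ${\bf P}(E_\tau)$.

A *linear form* is a compatible family of linear forms on the $E_\tau$. Equivalently, it is a linear form on the colimit $M$ of the system $(E_\tau)$. The space $M$ is spanned by the images of the $E_v$.

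LEMMA.— *Any two linear structures on $\mathcal B(A_2,K)$ are isomorphic, and the isomorphism is unique up to a scalar.*

*Proof.* For each $\tau$, consider the linear isomorphisms $E_\tau\to E'_\tau$ which induce the identity on the points of $\tau$. For a plane they exist by the fundamental theorem of projective geometry, and for points and lines they exist by restriction. They form a torsor under ${\bf F}_p^\times$, and the restriction maps are bijective.

We thus have a local system of torsors on the poset of points, lines and planes. The order complex of this poset is the building with each triangle cut in two along a median. It is contractible, so the local system has a section, unique up to a scalar. $\square$

Fix a linear structure on $\mathcal B(A_2,K)$. By the lemma, a central extension of ${\rm SL}_3(K)$ by ${\bf F}_p^\times$ acts on it, and hence on $M$.

Assume from now on that $K$ has characteristic $0$. Root groups and unitriangular groups are then iterated central extensions of ${\bf Q}$-vector spaces. Their cohomology with coefficients in ${\bf F}_p^\times$ vanishes in positive degrees, so each of them has a unique lift to the extension. We let them act through these lifts. By uniqueness, the lifts are compatible with inclusion and conjugation.

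**3.B** *A degree bound.* — For $m\geq1$, say that $u\in{\rm SL}_3(K)$ has a *pole of order $m$* at a point $L$ if $u=x_{12}(c)$ in some basis of $L$, with $v_K(c)=-m$. The pairs $(u,L)$ with a pole of given order form one orbit under ${\rm SL}_3(K)$.

LEMMA.— *Let $u$ have a pole of order $m$ at $L$, and let $\xi\in M$ come from $E_L$.*

*(i) If $m=1$, then $u$ stabilizes a line $\ell$ through $L$ and a point $L'$ of $\ell$. In $E_\ell$ we have $(u-1)E_L=E_{L'}$ and $(u-1)E_{L'}=0$.*

*(ii) If $m\le p-2$, then $(u-1)^{m+1}\xi=0$.*

*Proof.* (i). Take $L=O^3$, $u=x_{12}(\pi^{-1})$ and $L'=\langle\pi^{-1}e_1,\pi e_2,e_3\rangle$. The element $u'=x_{12}(\pi^{-1}/(p-1))$ stabilizes the line $\ell=LL'$ and fixes $L'$. So it acts on $E_\ell$ by a triangular matrix, and $u=u'^{\,p-1}$ acts unipotently. Since $u$ moves $L$, the claim follows.

(ii). The case $m=1$ follows from (i). Assume the statement for $m$, and suppose that $D=m+1$ is at most $p-2$. Take $L=O^3$, and put
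$$X_1=x_{12}(\pi^{-1}),\qquad Y=x_{23}(\pi^{-m}),\qquad Z=x_{13}(\pi^{-m-1}).$$
We must prove that $(Z-1)^{D+1}\xi=0$.

Put $\xi'=(X_1-1)\xi$. For every integer $t$ we have $X_1^t\xi=\xi+t\xi'$ and $X_1^tYX_1^{-t}=YZ^t$. Applying $X_1^t$ to the relation $(Y-1)^D\xi=0$ gives
$$(YZ^t-1)^D(\xi+t\xi')=0.\tag{1}$$

The operators $y=Y-1$ and $z=Z-1$ commute. Let $C$ be the ${\bf F}_p[y,z]$-module generated by $\xi$ and $\xi'$, and let $\mathfrak a=(y,z)$.

For large $n$, the elements $Y^{p^n}$ and $Z^{p^n}$ are $(p-1)$-th powers of root elements fixing $L$ and $L'$. They therefore fix $\xi$ and $\xi'$. Hence $\mathfrak a$ acts nilpotently on $C$.

In $\mathfrak a^DC/\mathfrak a^{D+1}C$, relation (1) reads $(y+tz)^D(\xi+t\xi')=0$. This is a polynomial in $t$ of degree at most $D+1<p$, and it vanishes on ${\bf F}_p$. So its coefficients vanish:
$$\tbinom Di\,y^{D-i}z^i\xi+\tbinom D{i-1}\,y^{D-i+1}z^{i-1}\xi'=0\qquad(0\le i\le D+1).\tag{2}$$

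For $0\le i\le D+1$, let $a_i$ and $b_i$ be the classes of $y^{D+1-i}z^i\xi$ and $y^{D+1-i}z^i\xi'$ in $\mathfrak a^{D+1}C/\mathfrak a^{D+2}C$. Multiplying (2) by $y$ and by $z$ gives $a_0=b_{D+1}=0$. For $1\le i\le D+1$ it gives
$$\tbinom Di a_i+\tbinom D{i-1}b_{i-1}=0,\qquad \tbinom D{i-1}a_i+\tbinom D{i-2}b_{i-1}=0.$$
The determinant of this system is
$$-\binom D{i-1}^2\frac{D+1}{i\,(D-i+2)},$$
which is nonzero modulo $p$. All the $a_i$ and $b_i$ therefore vanish. Thus $\mathfrak a^{D+1}C=\mathfrak a^{D+2}C$, and this module is $0$ by nilpotence. In particular $z^{D+1}\xi=0$. $\square$

**3.C** *Vanishing.* — The degree bound conflicts with the $p$-th power map of $K$.

THEOREM.— *If $K$ has residue field ${\bf F}_p$ and $e\le p-3$, then every linear form on every linear structure on $\mathcal B(X,K)$ is zero.*

*Proof.* By 1.C it suffices to treat $X=A_2$. Take $L=O^3$ and $u=x_{12}(\pi^{-e-1})$. Since $e+1\le p-2$, Lemma 3.B (ii) shows that $u^p-1=(u-1)^p$ kills the image of $E_L$ in $M$.

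But $u^p=x_{12}(p\pi^{-e-1})$ has a pole of order 1 at $L$. By 3.B (i), the image of $E_{L'}$ in $M$ is zero for some point $L'$. By transitivity on points, $M=0$. $\square$

COROLLARY.— *Under the same hypotheses, there is no map from the points of $\mathcal B(X,K)$ to a projective space over ${\bf F}_p$ which takes each line bijectively onto a line.*

*Proof.* Such a map takes planes bijectively onto planes. It therefore defines a linear structure with nonzero linear forms. $\square$

## 4. A gap in ramification

In this section $\Delta$ is a building of type $E_{10}$ whose planes are defined over ${\bf F}_p$, with $p\geq5$. We write $N=\{1\}$, so that the long arm of the diagram begins with the nodes $\gamma,0,1$. Every set of at most 8 nodes is spherical. Let $\delta=\sum_{j\in J}m_j\alpha_j$ be the null root of $\widetilde E_8$. Then
$$\langle\delta,\alpha_j^\vee\rangle=0\quad(j\in J),\qquad\langle\delta,\alpha_\gamma^\vee\rangle=-1.$$

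**4.A** *A canonical line bundle.* — Let $x$ be a chamber and $s\in S$. Let $T_s(x)$ be the group of translations of the $s$-panel of $x$ which fix $x$. These are the permutations induced by the root group at $x$ in a projective plane containing the panel.

Two such planes lie in a residue of type $A_3$, so $T_s(x)$ does not depend on the plane. Inspection of the residues of types $A_3$ and $A_2\times A_1$ shows that it is also preserved by parallelism. It is a 1-dimensional vector space over ${\bf F}_p$. Put
$$\mathcal D(x)=\bigotimes_{j\in J}T_j(x)^{\otimes m_j}.$$

Let $\rho$ be a residue of type $F$, with $|F|\le4$. Let $G_\rho$ be the simply connected Chevalley group over ${\bf F}_p$ acting on $\rho$. For each $s$, the residue of type $F\cup\{s\}$ containing $\rho$ is spherical, and $G_\rho$ is the derived group of a Levi subgroup of its Chevalley group. This identification is unique, because $G_\rho$ has no nontrivial homomorphism to its centre.

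Hence $G_\rho$ acts on the union of the $T_s(x)$ with $x\in\rho$. The action does not depend on the Levi subgroup, since the unipotent radical acts trivially on these spaces. The stabilizer of $x$ acts on $T_s(x)$ through $\alpha_s$.

Thus $\mathcal D$ restricts on $\rho$ to the $G_\rho$-homogeneous line bundle of weight $\delta$. These structures are compatible with inclusions of residues. We draw two consequences.

*(a) A line for each affine residue.* If $F\subset J$, the weight is trivial, so $G_\rho$ identifies all the $\mathcal D(x)$ with $x\in\rho$. The case $|F|=1$ defines a transport along the galleries of an affine residue $R$. The case $|F|=2$ shows that this transport is trivial around residues of rank 2. Since buildings are simply 2-connected [Ro2, 4.3], all the $\mathcal D(x)$ with $x\in R$ are identified.

Let $E_R$ be the dual of the resulting line. It depends only on the building $R$, functorially with respect to isomorphisms.

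*(b) A vector space for each small projective space.* Let $F$ be $\{\gamma\}$, $\{\gamma,0\}$ or $\{\gamma,0,1\}$. Then $\rho$ is the flag complex of a projective space of dimension 1, 2 or 3, whose points are the affine residues meeting $\rho$. By the values of $\delta$ on the coroots, $\mathcal D^*$ is the tautological line bundle of this space.

So $\bigoplus_RE_R$, taken over the points $R$ of $\rho$, has a canonical quotient $E_\rho$, the natural module of $G_\rho$. The map $R\mapsto E_R$ identifies the projective space with ${\bf P}(E_\rho)$.

These spaces are compatible with inclusions. They are also unchanged when $\rho$ is replaced by an $s$-adjacent residue, for a node $s$ commuting with $F$. Indeed, the Chevalley group of type $F\cup\{s\}$ is then a direct product, and its factor of type $s$ acts by the transport of (a).

**4.B** *The Witt form.* — By (F2), the automorphism group of $R=\mathcal B(E_8,{\bf Q}_p)$ is $E_8({\bf Q}_p)$. This group is perfect, so it acts trivially on the line $E_R$. Fix a nonzero vector in this line. By transport of structure, each unramified residue $R$ of $\Delta$ receives a nonzero vector $\varepsilon_R\in E_R$, and all isomorphisms preserve these vectors.

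PROPOSITION.— *On each space $E_\rho$ of 4.A (b) there is a unique linear form $\kappa_\rho$ with $\kappa_\rho(\varepsilon_R)=1$ for unramified $R$ and $\kappa_\rho(E_R)=0$ for ramified $R$.*

*Proof.* First consider a pencil containing two unramified residues $R_a$ and $R_b$. Take $\varphi$, $d$ and $z_x$ as in 2.B, so that $R_d$ is the unique ramified residue of the pencil.

Let $u$ be the elation of $\Pi_x$ with centre $d$ and axis $z_x$ which takes $a$ to $b$. It stabilizes $\ell$ and fixes a point of $z_x$ off $\ell$. So it is a transvection in the group ${\rm SL}_2({\bf F}_p)$ attached to the $\gamma$-panel.

By 2.B (iii), $\varphi$ and $u$ induce the same map $T_0(x,a)\to T_0(x,b)$. For $j\in I$, both induce parallelism on $T_j$. They therefore induce the same map on $\mathcal D$, and
$$\varepsilon_{R_b}=u\,\varepsilon_{R_a}\in\varepsilon_{R_a}+E_{R_d}.\tag{3}$$

Now let $\rho$ be arbitrary. By 2.C, its ramified points form a projective hyperplane or the whole space. In the second case, take $\kappa_\rho=0$. In the first, take the form which vanishes on the hyperplane and equals $1$ on one vector $\varepsilon_R$. By (3), it equals $1$ on all of them. Uniqueness is clear. $\square$

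**4.C** *The gap.* — Near a ramified residue, the Witt form becomes a linear form in the sense of Sect. 3.

THEOREM.— *Let $R$ be an affine residue of $\Delta$ with $2\le e\le p-3$. Then every pencil containing $R$ consists of ramified residues.*

*Proof.* The points, lines and planes of $R$, in the sense of 1.C, are given by the projective spaces $\rho$ of dimensions 1, 2 and 3 through $R$. By 4.A, the quotients $E_\rho/E_R$ form a linear structure on $R$.

Since $R$ is ramified, the forms $\kappa_\rho$ vanish on $E_R$. By their uniqueness they are compatible, so they define a linear form on this structure. This form is zero by 3.C. Hence $\kappa_\rho=0$ for every pencil $\rho$ through $R$, which means that the pencil has no unramified residue. $\square$

## 5. Groups with a $BN$-pair

Let $X$ be of type $D$ or $E$. Let $\Delta$ be a building of type $X^{++}$ whose panels have $q+1$ chambers, so that its planes are defined over ${\bf F}_q$. We define $T_s(x)$ as in 4.A; it is now a line over ${\bf F}_q$.

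PROPOSITION.— *Suppose that a group $\Gamma$ acts on $\Delta$, transitively on the ordered pairs of chambers at each Weyl distance. Let $\mathcal B(X,K)$ be an affine residue, with $K$ of characteristic $0$. Then $e\ge2$ and $q-1$ divides $e$.*

*Proof.* The inequality follows from the corollary in 2.C. For the divisibility we may assume that $q\geq3$.

Let $c$ be a chamber of the given residue. Let $\Gamma_1$ be the stabilizer of the $\gamma$-panel of $c$, and let $\Pi$ be the plane of type $\{\gamma,0\}$ containing $c$. The stabilizer of $\Pi$ is doubly transitive on its points, so it induces a group containing ${\rm PSL}_3({\bf F}_q)$ [OW]. In particular, the group induced by $\Gamma_1$ contains a Levi subgroup ${\rm SL}_2({\bf F}_q)$.

For $j\in I$, parallelism makes $\Gamma_1$ act semilinearly on $T_j(c)$. The image of $\Gamma_1$ in $\prod_{j\in I}\Gamma{\rm L}_1({\bf F}_q)$ is solvable, and it is a 2-group if $q=3$. The group ${\rm SL}_2({\bf F}_q)$ has no nontrivial quotient of this kind. So the kernel of this action still induces the whole Levi subgroup on $\Pi$.

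Using the diagonal torus of that subgroup, we find for each $\lambda\in{\bf F}_q^\times$ an element $g\in\Gamma$ such that:

- $g$ fixes $c$;
- $g$ acts trivially on $T_j(c)$ for all $j\in I$;
- $g$ acts by $\lambda$ on $T_0(c)$.

By (F2), $g$ acts on the affine residue as $h\tau$, where $\tau\in{\rm Aut}(K)$ and $h$ lies in the Iwahori subgroup of $G^{\rm ad}(K)$. Let $\bar h$ be the image of $h$ in the torus over ${\bf F}_q$, and let $\bar\tau$ be the automorphism induced on ${\bf F}_q$. Then $g$ acts on $T_j(c)$ and on $T_0(c)$ by
$$t\mapsto\alpha_j(\bar h)\,\bar\tau(t)\qquad\text{and}\qquad t\mapsto\theta(\bar h)^{-1}\,\overline{(\tau\pi/\pi)}\;\bar\tau(t)$$
respectively. It follows that $\bar\tau=1$, $\bar h=1$ and $\tau\pi\equiv\lambda\pi\pmod{\pi^2}$.

Write $p=w\pi^e$ with $w$ a unit. Since $\tau$ fixes $p$ and acts trivially on the residue field, we get $\lambda^e=1$. This holds for every $\lambda\in{\bf F}_q^\times$, so $q-1$ divides $e$. $\square$

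REMARK.— A group with a $BN$-pair satisfies the transitivity hypothesis on its building. The fields left undecided are the ramified $p$-adic fields with $q-1\mid e$. They lie outside the range of 3.C, so a different argument would be needed to exclude them.
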